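# Optimal Shuffle Code in Near-Linear Time, and the Tight Exponent for Every Permutation Size

Claude

*Autonomous unpublished manuscript*

## Abstract

Buchwald, Mohr and Rutter compute, in $O(n^4)$ time, a shortest shuffle code on $n$ registers that uses copies and permutations of at most five registers. They leave larger permutations open. We reduce the running time to $O(n\log^3 n)$. For permutations of at most $k$ registers, where $k\ge5$ is any constant, we give an exact algorithm with running time $O(n^{\lfloor (k-3)/2\rfloor}\log^3 n)$. We prove that this exponent is optimal for every $k\ge5$, unless the Strong Exponential Time Hypothesis (SETH) fails.

## 1. Introduction

A *register transfer graph* (RTG) is a directed graph $G=(V,E)$, possibly with loops, in which every in-degree is at most one. Its $n$ vertices are registers, which initially hold distinct values. An instruction either copies one register to another or permutes the contents of at most $k$ registers.

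A *shuffle code* for $G$ is a sequence of instructions after which $v$ holds the initial value of $u$, for every $(u,v)\in E$. Let $\mathrm{OPT}_k(G)$ be the minimum length of such a code.

### Previous results

The case $k=2$ is classical. Mohr et al. [8] introduced hardware for $k=5$. Buchwald, Mohr and Rutter [5] solved that case in $O(n^4)$ time, and in linear time when all out-degrees are at most one. Reichinger [9] studied $k=4,6,7$; the abstract of that thesis states optimality for a restricted class of graphs. I know of no earlier improvement of the $O(n^4)$ bound, and of no polynomial algorithm for general RTGs and arbitrary fixed $k$.

When $G$ is a permutation, the problem parallels the $k$-break distance between genomes, for which Alekseyev and Pevzner [2] gave an exact formula and efficient algorithms. For a general RTG one must also decide which edges to implement by copies, and there are exponentially many choices.

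### New results

Throughout, $k\ge 3$ and
$$m=k-1,\qquad D=\lfloor m/2\rfloor-1=\lfloor (k-3)/2\rfloor .$$
We use a word RAM with $\Theta(\log n)$-bit words. Implied constants may depend on $k$.

**Theorem 1.** For every fixed $k\ge5$, an optimal shuffle code for any RTG can be computed deterministically in $O(n^D\log^3 n)$ time. In particular, the time is $O(n\log^3 n)$ for $k=5$ and $k=6$. For $k=3$ and $k=4$, time $O(n)$ suffices.

**Theorem 2.** Assume SETH. For every fixed $k\ge7$ and $\varepsilon>0$, no algorithm computes $\mathrm{OPT}_k(G)$ in time $O(n^{D-\varepsilon})$, even if all out-degrees are at most two.

For $k=5,6$ the exponent $D=1$ is optimal unconditionally, because the output can have linear length. Section 7 adds that the problem is NP-hard when $k$ is part of the input.

### Method and credit

The cost of a choice of copy edges depends only on a vector in $\mathbb Z^{D+1}$, which we call its profile (Sections 2 and 3). The main structural result is that every convex combination of achievable profiles is within $O(\log n)$ of an achievable profile (Section 4). It follows that all optimal profiles lie in a computable slab of width $O(\log n)$. We list the achievable profiles in this slab by fast convolution (Section 5). The lower bound shows that the other $D$ dimensions can all be used to encode Subset Sum (Section 6).

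Several ingredients are known, and I reprove them in the form needed here.

- Lemma 3 and the pairing argument in Lemma 5 are counterparts of results in [2].
- For $k=5$, the reduction to choosing one out-edge per vertex is from [5], as is the idea of tracking path lengths modulo $m$.
- The complementarity argument in Lemma 6 goes back to Gomory [7].
- Fast convolution has been applied to tree dynamic programs in [3] and to nearly convex sequences in [4].

## 2. A formula for the optimum

A *sink* is a vertex of out-degree zero. A *selection* is a set $A\subseteq E$ containing exactly one out-edge of each non-sink. The components of $(V,A)$ are directed cycles and directed paths, including single vertices. The *size* of a component is its number of vertices.

A *bundle* is a collection of components whose total size is $1$ modulo $m$. Let $g(A)$ be the maximum number of pairwise disjoint bundles, and put
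$$g^*=\max_A g(A),\qquad c(G)=\sum_{v\in V}\max\{\deg^+(v)-1,0\}.$$
For a permutation $\sigma$, define $g(\sigma)$ in the same way from its cycles. Thus $g(\sigma)$ is the maximum number of disjoint $\sigma$-invariant sets of size $1$ modulo $m$.

**Lemma 3.** The minimum number of permutation instructions whose product is a given permutation $\sigma$ of $n$ points is $\lceil (n-g(\sigma))/m\rceil$.

*Proof.* For the lower bound, note that $g(\mathrm{id})=n$. It therefore suffices to show $g(\tau\rho)\ge g(\rho)-m$ whenever $\tau$ moves at most $m+1$ points.

Take $g(\rho)$ disjoint $\rho$-invariant sets of size $1$ modulo $m$. Those that avoid the support of $\tau$ are $\tau\rho$-invariant. If the support meets at most $m$ of the sets, discard these. Otherwise it meets exactly $m+1$ of them and is contained in their union. This union is $\tau\rho$-invariant and has size $1$ modulo $m$, so it can replace those $m+1$ sets.

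For the upper bound, we first show that any permutation $\rho$ of $L\ge1$ points needs at most $\lceil (L-1)/m\rceil$ instructions. This is clear for $L\le m+1$. Otherwise list the points cycle by cycle. The first $m$ points consist of some whole cycles and an initial segment $x_1,\dots,x_j$ of the next cycle $(x_1\,\cdots\,x_s)$, where $0\le j<s$.

Let $\tau$ be the product of those whole cycles and $(x_1\,\cdots\,x_{j+1})$. It moves at most $m+1$ points. In $\rho\tau^{-1}$, the points of the whole cycles and the points $x_2,\dots,x_{j+1}$ are fixed, and the cut cycle becomes $(x_1\,x_{j+2}\,\cdots\,x_s)$. Only $L-m$ points remain, and induction applies.

Apply this to each of $g(\sigma)$ disjoint bundles and to the $R$ leftover points. The number of instructions is at most
$$\frac{n-R-g(\sigma)}m+\Big\lceil \frac Rm\Big\rceil=\Big\lceil\frac{n-g(\sigma)}m\Big\rceil.\qquad\square$$

**Proposition 4.** For every RTG,
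$$\mathrm{OPT}_k(G)=c(G)+\Big\lceil\frac{n-g^*}{m}\Big\rceil .$$
Given a selection together with $g^*$ disjoint bundles, an optimal code can be written in $O(n)$ time.

*Proof.* Given a selection $A$, close each of its paths into a cycle, and implement the resulting permutation $\sigma$ as in Lemma 3. All selected edges are now satisfied. For each of the $c(G)$ unselected edges $(u,v)$, copy register $\sigma(u)$ to $v$. These copies overwrite no head of a selected edge, so the code is correct. The construction takes linear time.

Conversely, take any code for $G$. Define the *live* registers backwards in time. At the end, they are the $|E|$ registers with an in-edge. Suppose $L$ is the live set just after an instruction. The live set just before it is

- $\tau^{-1}(L)$ for a permutation $\tau$;
- $L$ for a copy $a\to b$ with $b\notin L$;
- $(L\setminus\{b\})\cup\{a\}$ for a copy $a\to b$ with $b\in L$.

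This traces each required final value back to its origin. Hence the registers live at the start are exactly the $|E|-c(G)$ non-sinks.

Delete each copy with $a=b$ or $b\notin L$. Replace each copy with $b\in L$ and $a\notin L$ by the swap of $a$ and $b$. Neither change affects the live sets or the contents of live registers. In forward time, each remaining copy writes to a dead register, makes it live, and leaves all live registers live. Exactly $c(G)$ copies therefore remain.

Let $\sigma$ be the product of the permutation instructions of the modified code. Follow the initial value of a non-sink $u$ through these instructions. It always occupies a live register, so it is never overwritten, and it ends in the live register $\sigma(u)$. Thus $(u,\sigma(u))\in E$, and these edges form a selection $A$.

Every $\sigma$-invariant set is a union of components of $A$, so $g(\sigma)\le g(A)\le g^*$. By Lemma 3, the modified code has at least $\lceil (n-g^*)/m\rceil$ permutation instructions. $\square$

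## 3. Profiles

For $r\in\mathbb Z_m$, define $w(r)=(z(r),y(r))\in\mathbb Z\times\mathbb Z^D$ as follows, where $e_1,\dots,e_D$ are the unit vectors.

- $z(0)=0$, $z(1)=2$, and $z(r)=1$ otherwise.
- $y(j+1)=e_j$ and $y(m-j)=-e_j$ for $1\le j\le D$.
- $y(r)=0$ for the remaining residues. These are $0$, $1$ and, if $m$ is odd, $h=(m+1)/2$.

Then
$$w(0)=0,\qquad w(r)+w(1-r)=(2,0),\qquad \|w(r)\|_1\le2. \tag{1}$$

Extend $w$ additively to multisets of residues. The *profile* $w(A)$ of a selection, or of any disjoint union of paths and cycles, is $w$ of the multiset of its component sizes modulo $m$.

Bundles and $g$ make sense for any multiset of residues: a bundle is a submultiset with sum $1$. An inclusion-minimal bundle does not contain $0$. It has fewer than $m$ elements, because any $m$ residues contain a nonempty zero-sum submultiset. So there are $O(1)$ minimal bundles.

Let $\operatorname{core}(y,\delta)$ be the following multiset. For each $j$ it has $|y_j|$ copies of $j+1$ if $y_j>0$, and $|y_j|$ copies of $m-j$ if $y_j<0$. It also has $\delta\in\{0,1\}$ copies of $h$, where $\delta=0$ if $m$ is even.

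**Lemma 5.** Let $a$ be a multiset with $w(a)=(z,y)$, and let $\delta=(z-\|y\|_1)\bmod 2$. Then $\delta=0$ if $m$ is even, and in all cases
$$g(a)=\tfrac12\big(z-\|y\|_1-\delta\big)+g(\operatorname{core}(y,\delta)).$$
After $O(n^D)$ preprocessing, $g(A)$ can be computed from $w(A)$ in constant time. A maximum family of bundles can then be computed from $A$ in $O(n)$ time.

*Proof.* Deleting a $0$ changes neither $g$ nor $w$. Deleting a $1$, or a pair $\{r,1-r\}$, lowers $w$ by $(2,0)$. We claim that it lowers $g$ by exactly one.

It lowers $g$ by at least one because the deleted elements form a bundle. For the other direction, take a maximum family of bundles. If the deleted elements meet at most one member, discard that member. If they meet two members, replace these by their union minus the pair, which has sum $1+1-1=1$. This proves the claim.

Repeating these deletions leaves a core with the same $y$. Its $z$-value is $\|y\|_1$ plus its number of copies of $h$, and has the same parity as $z$. This gives the formula and the statement about even $m$.

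There are $O(n^D)$ cores with $\|y\|_\infty\le n$, and every submultiset of a core is a core. Tabulate $g$ on cores in order of size: $g(a)$ is the maximum of $0$ and the numbers $1+g(a-B)$ over minimal bundles $B\subseteq a$. The deletions above, followed by backtracking in this table, produce the bundles. $\square$

For $\lambda\in\mathbb R^D$, put $\ell_\lambda(z,y)=z+\lambda\cdot y$. Define
$$\Lambda=\{\lambda\in[-1,1]^D:\ \ell_\lambda(w(B))\ge2\text{ for every minimal bundle }B\},\qquad \Phi(p)=\min_{\lambda\in\Lambda}\ell_\lambda(p).$$
The polytope $\Lambda$ depends only on $k$, and
$$[-\tfrac13,\tfrac13]^D\subseteq\Lambda. \tag{2}$$
Indeed, a bundle with one or two elements has profile $(2,0)$. A larger minimal bundle has at least three nonzero elements, and each contributes at least $2/3$ when $\lambda$ is in this cube.

**Lemma 6.** Every multiset $a$ satisfies $2g(a)\le\Phi(w(a))\le2g(a)+2m$.

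*Proof.* For $\lambda\in\Lambda$, each residue contributes a nonnegative amount to $\ell_\lambda(w(a))$, and each bundle contributes at least $2$. This gives the first inequality.

For the second, write $a_r$ and $B_r$ for the multiplicities of $r$. Consider the linear program, with one variable for each minimal bundle,
$$\max\sum_Bx_B\quad\text{subject to}\quad\sum_BB_rx_B\le a_r\ \ (r\in\mathbb Z_m),\qquad x\ge0.$$
A basic optimal solution has at most $m$ nonzero coordinates. Rounding them down shows that the optimum is at most $g(a)+m$.

The dual minimizes $\sum_ra_r\pi_r$ subject to $\pi\ge0$ and $\pi(B):=\sum_rB_r\pi_r\ge1$ for all minimal bundles $B$. These constraints imply $\pi(B)\ge1$ for every bundle. Among the optimal dual solutions, choose one that minimizes $\sum_r\pi_r$. Then each $r$ with $\pi_r>0$ lies in a minimal bundle $B$ that is *tight*, meaning $\pi(B)=1$. In particular, $\pi_0=0$ and all $\pi_r\le1$.

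We claim that $\pi_r+\pi_{1-r}=1$ for all $r$. The sum is at least $1$ because $\{r,1-r\}$ is a bundle. It is at most $1$ if either term is zero. If both are positive, take tight bundles $B\ni r$ and $B'\ni1-r$. The multiset $B+B'-\{r,1-r\}$ is a bundle, so $2-\pi_r-\pi_{1-r}\ge1$. This proves the claim.

Now put $\lambda_j=2\pi_{j+1}-1$. Then $\ell_\lambda(w(r))=2\pi_r$ for all $r$. Hence $\lambda\in\Lambda$ and $\ell_\lambda(w(a))\le2(g(a)+m)$. $\square$

## 4. The set of profiles is nearly convex

Let $S=\{w(A):A\text{ is a selection of }G\}$, and put $\Delta_0=12(D+1)(\lfloor\log_2n\rfloor+2)$. We use three standard facts.

- Since in-degrees are at most one, each weak component of $G$ is a tree or contains exactly one cycle, and that cycle is directed.
- Every tree has a *centroid*, a vertex whose deletion leaves components of at most half the size.
- The Shapley–Folkman lemma [10]: if $S_1,\dots,S_t\subseteq\mathbb R^d$ and $p\in\sum_i\operatorname{conv}S_i$, then $p=\sum_ip_i$, where $p_i\in\operatorname{conv}S_i$ for all $i$ and $p_i\in S_i$ for all but at most $d$ indices.

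**Lemma 7.** For every $p\in\operatorname{conv}S$ there is a selection $C$ with $\|w(C)-p\|_1\le\Delta_0$.

*Proof.* Deleting a vertex from a disjoint union of paths and cycles replaces one component by at most two. By (1), this changes the profile by at most $6$ in $\ell_1$-norm.

For $W\subseteq V$, let $A[W]$ be the subgraph of $(V,A)$ induced by $W$, and let $S_W=\{w(A[W]):A\text{ is a selection of }G\}$.

We maintain a set $X\subseteq V$, and call the vertex sets of the weak components of $G-X$ *pieces*. Each piece $W$ is active or frozen and carries a point $p_W\in\operatorname{conv}S_W$. Frozen pieces have $p_W\in S_W$. We keep the invariant
$$\Big\|\sum_Wp_W-p\Big\|_1\le6|X|.$$
Initially $X=\emptyset$ and all pieces are active. The initial points come from writing $p$ as a convex combination of profiles of selections and restricting these selections to each piece.

A round consists of two steps.

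1. By the Shapley–Folkman lemma, change the points of the active pieces, keeping their sum fixed, so that $p_W\in S_W$ for all but at most $D+1$ of them. Freeze every piece with $p_W\in S_W$.
2. In each remaining active piece $W$, choose a vertex on its cycle if it has one, and a centroid otherwise. Add this vertex to $X$. Write $p_W$ as a convex combination $\sum_A\theta_Aw(A[W])$. Each new piece $W'\subset W$ is active and receives the point $\sum_A\theta_Aw(A[W'])$.

Each vertex added to $X$ changes $\sum_Wp_W$ by a convex combination of vectors of norm at most $6$. So the invariant is preserved.

After the first round all active pieces are trees, and each later round at least halves their maximum size. No active piece is left after $\lfloor\log_2n\rfloor+2$ rounds. Each round adds at most $D+1$ vertices to $X$, so $12|X|\le\Delta_0$ at the end.

For each final piece $W$, choose a selection $A_W$ with $w(A_W[W])=p_W$. Define $C$ by letting each vertex of $W$ select as in $A_W$, and each non-sink in $X$ select arbitrarily. Then $C[W]=A_W[W]$, and so $w(C[V\setminus X])=\sum_Wp_W$. Restoring the vertices of $X$ changes this profile by at most $6|X|$. Hence $\|w(C)-p\|_1\le12|X|\le\Delta_0$. $\square$

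Put
$$F(\lambda)=\max_{p\in S}\ell_\lambda(p),\qquad\Delta=\Delta_0+2m+2=O(\log n).$$

**Corollary 8.** Suppose $\lambda\in\Lambda$ and $F(\lambda)\le\min_\Lambda F+2$. Then every selection $A$ with $g(A)=g^*$ satisfies $\ell_\lambda(w(A))\ge F(\lambda)-\Delta$.

*Proof.* The function $\ell_\lambda(p)$ is affine in each argument, so the minimax theorem gives $\min_\Lambda F=\max_{\operatorname{conv}S}\Phi$. Since $\Lambda\subseteq[-1,1]^D$, the function $\Phi$ is $1$-Lipschitz in $\ell_1$-norm. Lemmas 7 and 6 now give
$$\min_\Lambda F\le\max_S\Phi+\Delta_0\le2g^*+2m+\Delta_0.$$
Thus $F(\lambda)\le 2g^*+\Delta$. Finally, $\ell_\lambda(w(A))\ge2g^*$ by Lemma 6. $\square$

## 5. The algorithm

We assume $D\ge1$ until the last paragraph of this section.

### 5.1 Selections as local labelings

First we bound the degrees. Give every vertex of $G$ *mass* $\mu(v)=1$. While some vertex $u$ has out-degree at least three, replace two of its edges $(u,a),(u,b)$ by $(u,u'),(u',a),(u',b)$, where $u'$ is a new vertex of mass $0$. From now on, the size of a component means its total mass.

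This operation preserves the achievable multisets of component sizes. Given a selection of the new graph, contract $(u,u')$ if it is selected. If it is not, then $u'$ is the first vertex of a path, and we delete $u'$. Conversely, take a selection of the old graph. If $u$ selects $a$ or $b$, route that edge through $u'$. Otherwise let $u'$ select $a$.

In linear time we obtain an RTG $H$ with at most $2n$ vertices, total degree at most three, and the same profile set $S$. Fix a representative vertex on each cycle of $H$.

Label each edge of $H$ by an element of $\mathbb Z_m\cup\{\bot,\circ\}$, where $\circ$ is allowed only on cycle edges. The label $\bot$ means that the edge is not selected. The label $\circ$ means that its whole cycle is selected. A residue records the mass of the selected path so far.

The following rules define when a labeling is *valid at $u$*, and what $u$ contributes.

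1. If $u$ is not a sink, exactly one of its out-edges has a label other than $\bot$.
2. If the in-edge of $u$ has label $\circ$, so does its selected out-edge. In this case $u$ contributes $w(\mu(K))$ if it represents its cycle $K$, and $0$ otherwise.
3. In all other cases, let $r$ be the label of the in-edge of $u$, with $r=0$ if that edge is absent or has label $\bot$. If $u$ is a sink, it contributes $w(r+\mu(u))$. If not, its selected out-edge has label $r+\mu(u)$, and $u$ contributes $0$.

Every selection has a labeling that is valid everywhere. Conversely, every such labeling defines a selection, and the contributions sum to its profile. This is immediate for paths and for cycles labeled $\circ$. A selected cycle can be labeled by residues only if its mass is $0$ modulo $m$. It then contributes $0=w(0)$, which is again correct.

For $U\subseteq V(H)$, let $\partial U$ be the set of edges with exactly one end in $U$. For a labeling $\beta$ of $\partial U$, let $S(U,\beta)$ be the set of total contributions of the vertices of $U$, over all extensions of $\beta$ to the edges inside $U$ that are valid on $U$. In particular, $S(V(H),\emptyset)=S$.

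If $U$ is the disjoint union of $U_1$ and $U_2$, then
$$S(U,\beta)=\bigcup_{(\beta_1,\beta_2)}\big(S(U_1,\beta_1)+S(U_2,\beta_2)\big). \tag{3}$$
The union is over *compatible* pairs: those that agree with each other on the edges between $U_1$ and $U_2$, and with $\beta$ on $\partial U$.

### 5.2 A balanced decomposition

The next lemma is a standard separator construction.

**Lemma 9.** In $O(n\log n)$ time one can build a binary tree of depth $O(\log n)$ whose nodes are sets $U\subseteq V(H)$ with $|\partial U|\le8$. The root is $V(H)$, the leaves are singletons, and each inner node is the disjoint union of its two children.

*Proof.* Call $U$ *good* if it induces a tree and $|\partial U|\le2$.

Combine the weak components of $H$ by a balanced binary tree. A component without a cycle is good. A component with a cycle splits into one vertex of that cycle and at most three good sets.

Now let $U$ be good with $|U|>1$. Let $v$ be a centroid of $U$, and let $u_1,u_2$ be the ends in $U$ of its boundary edges, using $v$ in place of any missing end. Let $x$ be the vertex common to the three paths that join $u_1,u_2,v$ in pairs.

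Each component of $U-x$ has one edge to $x$ and contains at most one of $u_1,u_2,v$, counted with multiplicity. So each is good. The component containing $v$, if there is one, has only one boundary edge, so deleting $v$ from it again leaves good sets. Thus $U$ splits into at most two singletons and at most six good sets of size at most $|U|/2$.

In both kinds of split, merge the parts two at a time and recurse on the good sets. A boundary edge of a union of parts is either a boundary edge of the split set or is incident to a deleted vertex. There are at most $2+6$ such edges. The recursion has $O(\log n)$ levels, and each takes linear time. $\square$

For fixed $\lambda$, let $M(U,\beta)$ be the maximum of $\ell_\lambda$ on $S(U,\beta)$, or $-\infty$ if that set is empty. By (3),
$$M(U,\beta)=\max_{(\beta_1,\beta_2)}\big(M(U_1,\beta_1)+M(U_2,\beta_2)\big). \tag{4}$$
The decomposition has $O(n)$ nodes, each with $O(1)$ boundary labelings. So all these values, including $F(\lambda)$ at the root, can be computed in $O(n)$ time.

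### 5.3 Finding the slab

Let $\lambda^*$ minimize $F$ on $\Lambda$, and round $(1-1/n)\lambda^*$ to a nearest point $\lambda'$ of the grid $\frac1{3n}\mathbb Z^D$. Then $\lambda'=(1-1/n)\lambda^*+\eta/n$ with $\|\eta\|_\infty\le1/3$. By (2) and convexity, $\lambda'\in\Lambda$.

Moreover, $\|\lambda'-\lambda^*\|_\infty\le2/n$, and every $(z,y)\in S$ has $\|y\|_1\le n$. Hence $F(\lambda')\le F(\lambda^*)+2$. So any minimizer of $F$ over the grid points of $\Lambda$ satisfies the hypothesis of Corollary 8.

To find one, enumerate the $O(n^{D-1})$ grid values of the first $D-1$ coordinates. For each, the feasible values of the last coordinate form an interval that can be computed in constant time. Since $F$ is convex, binary search on its consecutive differences finds its minimum on this interval with $O(\log n)$ evaluations.

The total time is $O(n^D\log n)$. All values of $\ell_\lambda$ are multiples of $1/(3n)$ of magnitude $O(n)$, so the arithmetic is exact. Fix the resulting $\lambda$.

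### 5.4 Listing the profiles in the slab

Define
$$S'(U,\beta)=\{p\in S(U,\beta):\ \ell_\lambda(p)\ge M(U,\beta)-\Delta\}.$$
Suppose $p\in S'(U,\beta)$, and write $p=p_1+p_2$ as in (3). By (4),
$$\ell_\lambda(p_1)\ge M(U,\beta)-\Delta-M(U_2,\beta_2)\ge M(U_1,\beta_1)-\Delta,$$
and the same argument applies to $p_2$. We can therefore compute $S'(U,\beta)$ exactly: form the sumsets $S'(U_1,\beta_1)+S'(U_2,\beta_2)$ for all compatible pairs, and keep the points with $\ell_\lambda\ge M(U,\beta)-\Delta$.

Let $Q=2\Delta+1$. Store $S'(U,\beta)$ as a Boolean array indexed by $(y,\ z\bmod Q)$. Each vertex contributes at most $1$ in absolute value to each coordinate of $y$, so $y\in[-|U|,|U|]^D$. The array has $O(\Delta|U|^D)$ entries.

Reducing $z$ modulo $Q$ loses no information. In a stored set, $z+\lambda\cdot y$ lies in a known interval of length $\Delta$. In the sum of two stored sets, it lies in a known interval of length $2\Delta$. In either case, once $y$ is fixed, $z$ is one of at most $Q$ known consecutive integers.

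Each sumset is therefore given by one Boolean convolution that is cyclic in the last coordinate. By Kronecker substitution, this reduces to multiplying two $0/1$ polynomials of degree $O(\Delta|U|^D)$. The fast Fourier transform does so exactly in $O(\Delta|U|^D\log n)$ time. There are $O(1)$ sumsets at each node.

Nodes of equal depth are disjoint, so $\sum|U|^D\le(2n)^D$ on each level. Over all $O(\log n)$ levels, the time is
$$O(\Delta\, n^D\log^2n)=O(n^D\log^3n).$$

### 5.5 Proof of Theorem 1

The set $S'(V(H),\emptyset)$ contains only profiles of selections. By Corollary 8, it contains the profile of every selection with $g(A)=g^*$. Evaluate $g$ on its points using Lemma 5, and take a best point.

To recover a selection with this profile, descend through the decomposition. At a node with target point $p$, try each compatible pair and scan the points $p_1$ of the first child's set. Use the second child's array to test in constant time whether $p-p_1$ belongs to its set. This takes time linear in the array sizes. The leaves give a valid labeling of $H$, and hence a selection of $G$ with $g(A)=g^*$. Lemma 5 and Proposition 4 turn it into an optimal code.

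For $k=3,4$ we have $D=0$, and Lemma 5 gives $g=\lfloor z/2\rfloor$. It suffices to maximize $z$ using (4), which does not need a balanced decomposition. Merge sets bottom-up along a spanning forest of $H$, and then merge the components. Every set encountered has $O(1)$ boundary edges, since degrees are bounded and each component has at most one non-tree edge. This takes $O(n)$ time. $\square$

## 6. The matching lower bound

We use the following theorem of Abboud, Bringmann, Hermelin and Shabtay [1, Theorem 1].

> Assuming SETH, for every $\varepsilon>0$ there is a $\delta>0$ such that Subset Sum with $N$ numbers and target $T$ cannot be solved in time $O(T^{1-\varepsilon}2^{\delta N})$.

Fix $k\ge7$, so that $m\ge6$ and $D\ge2$. We construct a gadget with exactly two selections that maximize $z$. The difference of their $y$-values encodes a prescribed vector.

### 6.1 Independent directions

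Call a pair of integers $(a,b)$ *admissible* if $1\le a,b\le m-2$ and $a+b\not\equiv0,1\pmod m$. For such a pair put
$$u(a,b)=y(a+1)+y(b+1)-y(a+b)-y(2).$$
The pair $(1,1)$ is admissible, and $u(1,1)=0$.

**Lemma 10.** The vectors $u(a,b)$ span $\mathbb R^D$.

*Proof.* Let $\varphi$ be orthogonal to all of them. Put $f(t)=\varphi\cdot y(t)$ for $2\le t\le m-1$, and let $\alpha=f(3)-f(2)$.

The admissible pairs $(a,2)$ with $1\le a\le m-3$ give $f(a+2)-f(a+1)=\alpha$. Hence $f(t)=f(2)+\alpha(t-2)$. Since $m\ge6$, the pair $(4,m-2)$ is also admissible, and it gives
$$0=f(5)+f(m-1)-2f(2)=m\alpha.$$
So $f$ is constant. By (1), $f(m-1)=-f(2)$, so $f=0$. Thus $\varphi_j=f(j+1)=0$ for every $j$. $\square$

Fix admissible pairs $(a_j,b_j)$, $1\le j\le D$, whose vectors are linearly independent. Then the linear map $\Psi(q)=\sum_jq_j\,u(a_j,b_j)$ is injective.

### 6.2 The gadget

Let $q\in\mathbb Z_{\ge0}^D$. Concatenate two blocks $(1,1,1,1)$ and, for each $j$, $q_j$ copies of the block $(1,a_j,b_j,1)$. Regard the result as a cyclic sequence $d_1,\dots,d_{2r}$, where $r=4+2\|q\|_1$.

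Put $t_i=d_{i-1}+d_i$. Along a block $(1,a,b,1)$, these numbers are
$$2,\quad a+1,\quad a+b,\quad b+1. \tag{5}$$
None of them is $0$ or $1$ modulo $m$. So there is an $s_i\in\{2,\dots,m-1\}$ with $s_i\equiv1-t_i\pmod m$.

The gadget is a directed cycle made of consecutive segments with $d_1,\dots,d_{2r}$ vertices. The last vertex $v_i$ of segment $i$ has a second out-edge. It leads to the start of *leg* $i$, a new directed path with $s_i$ vertices. The gadget has $O(1+\|q\|_1)$ vertices and out-degrees at most two.

**Lemma 11.** Every selection of the gadget has $z\le3r$. Exactly two selections attain equality. Their $y$-values are $y^0$ and $y^0+\Psi(q)$, where $y^0=-\sum_{i\text{ even}}y(t_i)$.

*Proof.* A selection is determined by the set $I$ of indices $i$ for which $v_i$ selects its leg. If $I=\emptyset$, the components are the $2r$ legs and the cycle, so $z\le2r+2<3r$.

If $I\ne\emptyset$, there are exactly $2r$ components, one ending in each leg. For $i\notin I$, the component is the leg alone, and it has $z=1$.

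For $i\in I$, define the *gap* of $i$ as its cyclic distance from the preceding element of $I$, taken to be $2r$ if $|I|=1$. The gaps sum to $2r$.

- If the gap is $1$, the component has size $d_i+s_i\equiv1-d_{i-1}\not\equiv1$. It has $z\le1$.
- If the gap is $2$, the component has size $t_i+s_i\equiv1$. Its profile is $(2,0)$.
- For any gap, the component has $z\le2$.

Thus the total $z$ is at most $2r$ plus the number of gaps that are at least $2$. This is at most $3r$, and the total equals $3r$ exactly when every gap is $2$. In that case $I$ is the set of odd indices or the set of even indices.

By (1), $y(s_i)=-y(t_i)$. The two selections therefore have $y$-values $-\sum_{i\text{ even}}y(t_i)$ and $-\sum_{i\text{ odd}}y(t_i)$, respectively. By (5), each block $(1,a,b,1)$ contributes $u(a,b)$ to the second value minus the first. $\square$

### 6.3 Proof of Theorem 2

Take a Subset Sum instance $x_1,\dots,x_N\in\{1,\dots,T\}$ with target $T$. We first split the numbers into digits in the standard way. Put $P=\lfloor T^{1/D}\rfloor+1$, and let $q^{(i)}\in\{0,\dots,P-1\}^D$ be the base-$P$ digit vector of $x_i$.

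A subset $J$ has sum $T$ exactly when the integer vector $\tau=\sum_{i\in J}q^{(i)}$ satisfies
$$\sum_{j=1}^D\tau_jP^{j-1}=T,\qquad0\le\tau_j<NP. \tag{6}$$
At most $N^{D-1}$ integer vectors satisfy (6). Indeed, each of $\tau_1,\dots,\tau_{D-1}$ is determined modulo $P$ by the earlier coordinates, and $\tau_D$ is then determined. We enumerate these vectors. For each one, we decide whether it is a subset sum of the $q^{(i)}$ by computing a single value of $\mathrm{OPT}_k$.

Let $G_\tau$ be the disjoint union of the following graphs.

- The gadgets for $q^{(1)},\dots,q^{(N)}$. Write $y_1^0,\dots,y_N^0$ for their vectors $y^0$ from Lemma 11.
- Directed paths with total $y$-value $-\Psi(\tau)-\sum_iy_i^0$. Paths of sizes $j+1$ and $m-j$ contribute $e_j$ and $-e_j$, so $O(NP)$ such paths suffice.
- If $m$ is odd, zero or one further path of size $h$, chosen to make the maximum $z$-value of a selection even.

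The graph $G_\tau$ has $n=O(NP)$ vertices. Let $Z$ be the maximum $z$-value of its selections, which is known from the construction. By Lemma 11, the selections with $z=Z$ correspond to the subsets $J\subseteq\{1,\dots,N\}$, and the selection for $J$ has
$$y=\Psi\Big(\sum_{i\in J}q^{(i)}-\tau\Big).$$

Suppose that no subset sums to $\tau$. Since $\Psi$ is injective, every selection has $z<Z$ or $y\ne0$. Lemma 6 and (2) give $2g\le z-\|y\|_1/3$, so $g^*<Z/2$. By Proposition 4,
$$\mathrm{OPT}_k(G_\tau)>c(G_\tau)+\frac{n-Z/2}m.$$

Suppose instead that some subset sums to $\tau$. Then some selection has profile $(Z,0)$. The number $Z$ is even, by construction if $m$ is odd and by Lemma 5 if $m$ is even. So the core of this selection is empty, and its component sizes split into multiples of $m$ and $Z/2$ bundles. Hence $n\equiv Z/2\pmod m$. Since $2g\le z\le Z$ for every selection, also $g^*=Z/2$. Therefore
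$$\mathrm{OPT}_k(G_\tau)=c(G_\tau)+\frac{n-Z/2}m.$$

Now suppose that $\mathrm{OPT}_k$ can be computed in time $O(n^{D-\varepsilon})$. We may assume $\varepsilon\le1$, so that this bound also covers the construction of $G_\tau$. Then Subset Sum can be solved in time
$$O\big(N^{D-1}(NP)^{D-\varepsilon}\big)=N^{O(1)}\,T^{1-\varepsilon/D}.$$
By the quoted theorem, this contradicts SETH. $\square$

## 7. Unbounded permutation size

**Proposition 12.** If $k$ is part of the input, computing $\mathrm{OPT}_k(G)$ is NP-hard, even when $G$ is a disjoint union of directed cycles.

*Proof.* We reduce from 3-Partition, which is NP-hard with numbers written in unary [6]. An instance consists of integers $b_1,\dots,b_{3q}\in(B/4,B/2)$ with sum $qB$. The question is whether they can be split into $q$ sets of sum $B$.

Put $m=qB+1$ and $k=m+1$. Let $G$ have one cycle of size $m-qb_i$ for each $i$. Since $-qB\equiv1\pmod m$, a set $J$ of cycles is a bundle exactly when $\sum_{i\in J}b_i\equiv B\pmod m$. All these sums are less than $m$, so this means $\sum_{i\in J}b_i=B$.

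Thus $g^*\le q$, with equality exactly for yes-instances. Also $c(G)=0$ and $n=3qm-q^2B\equiv q\pmod m$. By Proposition 4, $\mathrm{OPT}_k(G)\le(n-q)/m$ if and only if the instance is a yes-instance. $\square$
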